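\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Scalar Curvature of the Second Fundamental Form of an Ovaloid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract. We show, in every dimension, that an ovaloid is a sphere if the scalar curvature of its second fundamental form is proportional to its mean curvature. In dimensions $n\geq4$ we reach the same conclusion when this scalar curvature is constant and the second fundamental form is $1/4$-pinched; for $n=4$, nonnegative sectional curvature is enough.}

\vskip 0.1in

Besides its induced metric, an ovaloid in $\R^{n+1}$ carries a second Riemannian metric: its second fundamental form. It is a classical problem to recognize the sphere from the curvature of this metric. Schneider (\cite{Sch}) proved in 1972 that only for spheres does it have constant sectional curvature. For surfaces, many further characterizations followed, due to Koutroufiotis (\cite{Ko}), Simon (\cite{Si}), Hasanis (\cite{Ha}) and others. In particular, Koufogiorgos and Hasanis (\cite{KH}) proved that an ovaloid in $\R^3$ is a sphere if the Gauss curvature of its second fundamental form equals $cH^sK^r$ with $0\leq s\leq1$, where $H$ and $K$ are the mean and Gauss curvatures of the surface.

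In higher dimensions the natural substitute for the Gauss curvature is the scalar curvature, and here little is known. Schneider's hypothesis fixes the whole curvature tensor. The results of Haesen and Verpoort (\cite{HV}) involve the mean curvature of the second fundamental form, a fourth order quantity to which the maximum principle applies. Prescribing the scalar curvature alone gives a single equation of third order, which is not elliptic, and the Gauss--Bonnet formula no longer controls it.

We treat the two endpoint cases of the theorem of Koufogiorgos and Hasanis. The case $s=1$ is settled completely, in all dimensions. For constant scalar curvature and $n\geq 4$ our answer is partial. We replace Schneider's hypothesis by a pinching condition that does not depend on the dimension, but we are not able to remove this condition. The role of the Gauss--Bonnet formula is taken by the Dirac operator estimate of Llarull (\cite{Ll}), applied to the Gauss map. The main new point is a sharp lower bound for the scalar curvature at the critical points of the sum of the square roots of the principal curvatures.

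Section \ref{s1} fixes the notation and states the results. Section \ref{s2} contains the pointwise estimates, of which Lemma \ref{core} is the essential one. The theorems are proved in Section \ref{s3}.

\section{Introduction}\label{s1}

By an {\em ovaloid} we mean a smooth closed connected hypersurface $x:M^n\to\R^{n+1}$, $n\geq2$, whose principal curvatures $k_1,\dots,k_n$ are positive. Let $\nu:M\to S^n$ be the Gauss map, which is a diffeomorphism. Write
$$g=\langle dx,dx\rangle,\qquad h=\langle dx,d\nu\rangle=g(B\,\cdot,\cdot)$$
for the first and second fundamental forms, where $B$ is the shape operator. The object of our study is the normalized scalar curvature
$$\chi=\frac{\mathrm{Scal}(h)}{n(n-1)}$$
of the metric $h$. On a sphere of radius $R$ we have $\chi=k_i=1/R$.

As usual,
$$H=\frac1n\sum_i k_i,\qquad H_2=\frac1{n(n-1)}\sum_{i\neq j}k_ik_j,\qquad K=\prod_i k_i.$$
Put $\mu_i=\sqrt{k_i}$. We need two further means of the principal curvatures,
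$$P=\Big(\frac1n\sum_i\mu_i\Big)^2,\qquad N=\frac1{n(n-1)}\sum_{i\neq j}\mu_i\mu_j.$$
Both are smooth functions on $M$, because $B^{1/2}$ is smooth. They satisfy
\begin{equation}\label{means}
H-P=(n-1)(P-N)=\frac1{n^2}\sum_{i<j}(\mu_i-\mu_j)^2 .
\end{equation}
Thus $N\leq P\leq H$, and either inequality is an equality exactly at the umbilical points. Finally, set
$$t_i=\frac{\mu_i}{\sqrt P}-1,\qquad\text{so that}\qquad t_i>-1,\quad \sum_it_i=0.$$

Our results are the following two theorems, proved in \S\ref{s3}.

\begin{theorem}\label{thm1}
Let $M\subset\R^{n+1}$, $n\geq4$, be an ovaloid whose second fundamental form $h$ has constant scalar curvature. Suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] $h$ is pointwise $1/4$-pinched, that is, at each point its largest sectional curvature is at most $4$ times its smallest;
\item[(b)] $n=4$ and $h$ has nonnegative sectional curvature;
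\item[(c)] $2t_l^2+\sum_it_i^2\leq3$ on $M$ for $l=1,\dots,n$.
\end{itemize}
Then $M$ is a round sphere.
\end{theorem}

\begin{theorem}\label{thm2}
Let $M\subset\R^{n+1}$ be an ovaloid. Let $\Phi=H$ and $n\geq2$, or let $\Phi=\sqrt{H_2}$ and $n\geq3$. Then $M$ is a round sphere in each of the following cases:
\begin{itemize}
\item[(i)] $\chi\geq\Phi$ on $M$;
\item[(ii)] $\chi=\Phi\cdot\varphi(K)$ on $M$ for some monotone function $\varphi$.
\end{itemize}
\end{theorem}

\begin{remark}
For $n\geq4$, Theorem \ref{thm1}(a) contains Schneider's theorem, since a metric of constant sectional curvature on the sphere $M$ has positive curvature. The proof uses (a), (b) or (c) only at a single point where $P$ attains its maximum, and it uses (a) and (b) only for planes spanned by principal directions. We do not know whether the theorem is true without any of these conditions; see Remark \ref{limit}.
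\end{remark}

As a special case we obtain the theorem of \cite{KH} with $s=1$ in every dimension.

\begin{corollary}
An ovaloid in $\R^{n+1}$, $n\geq 2$, which satisfies $\chi=cHK^r$ for real constants $c$ and $r$ is a round sphere.
\end{corollary}

\noindent{\bf Proof.} Apply Theorem \ref{thm2}(ii) with $\varphi(K)=cK^r$. $\Box$

\section{Estimates for scalar curvature}\label{s2}

Let $\nabla$ be the Levi-Civita connection of $g$. By the Codazzi equation, the tensor $A=\frac12\nabla h$ is totally symmetric. Fix $p\in M$ and an $h$-orthonormal basis $e_1,\dots,e_n$ of $T_pM$ with $Be_i=k_ie_i$. All norms and inner products in this section refer to $h$. Write $A_{ijl}=A(e_i,e_j,e_l)$ and
$$A_{ij}=\sum_lA_{ijl}\,e_l,\qquad T=\sum_iA_{ii}.$$
For $i\neq j$ let $\sigma_{ij}$ be the sectional curvature of $h$ on the plane spanned by $e_i$ and $e_j$, so that $n(n-1)\chi=\sum_{i\neq j}\sigma_{ij}$.

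The first lemma is classical (see \cite{Sch}, \cite{HV} for \eqref{scal}). We include a proof because we need the individual sectional curvatures.

\begin{lemma}\label{curv}
For $i\neq j$,
\begin{equation}\label{sec}
\sigma_{ij}=\tfrac12(k_i+k_j)+|A_{ij}|^2-\langle A_{ii},A_{jj}\rangle .
\end{equation}
Consequently,
\begin{equation}\label{scal}
n(n-1)(\chi-H)=|A|^2-|T|^2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Define $h$-symmetric endomorphisms $L_X$ by $h(L_XY,Z)=A(X,Y,Z)$. The connection $\hat\nabla=\nabla+L$ is torsion free and preserves $h$, so it is the Levi-Civita connection of $h$. The two curvature tensors are related by
$$R(X,Y)=\hat R(X,Y)+[L_X,L_Y]-(\hat\nabla_XL)_Y+(\hat\nabla_YL)_X .$$
On the right, the first two terms are $h$-skew and the last two are $h$-symmetric. Hence $\hat R(X,Y)+[L_X,L_Y]$ is the $h$-skew part of $R(X,Y)$.

The Gauss equation $R(X,Y)Z=h(Y,Z)BX-h(X,Z)BY$ gives
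$$h(R(e_i,e_j)e_j,e_i)=k_i,\qquad h(R(e_i,e_j)e_i,e_j)=-k_j.$$
Moreover $h([L_{e_i},L_{e_j}]e_j,e_i)=\langle A_{ii},A_{jj}\rangle-|A_{ij}|^2$. This proves \eqref{sec}. The expression $|A_{ij}|^2-\langle A_{ii},A_{jj}\rangle$ vanishes for $i=j$, so summation gives \eqref{scal}. $\Box$

\begin{lemma}\label{crit}
If $p$ is a critical point of $K$, then $\chi(p)\geq H(p)$. If $p$ is a critical point of $P$, then
\begin{equation}\label{grad}
\sum_i\mu_iA_{ii}=0 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} The vectors $\mu_ie_i$ are $g$-orthonormal, and $g((\nabla_XB)Y,Z)=2A(X,Y,Z)$. For $f=\log$ or $f=\sqrt{\,\cdot\,}$ we therefore have
$$X\big(\tr f(B)\big)=\tr\big(f'(B)\nabla_XB\big)=2\sum_ik_if'(k_i)\langle A_{ii},X\rangle .$$
The first choice shows that $T=0$ at a critical point of $K$, and then $\chi\geq H$ by \eqref{scal}. The second choice gives \eqref{grad}. $\Box$

\vskip 0.1in
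Evaluating \eqref{scal} at a critical point of $K$ is the standard device in this subject. For $n>2$ it does not control $N$, which is the quantity that appears in \S\ref{s3}. For this reason we work with $P$ instead.

{\em In the next four lemmas $p$ is a critical point of $P$, and all quantities are evaluated at $p$.} A dilation of $M$ multiplies $k_i$, $\sigma_{ij}$, $\chi$, $H$ and $P$ by the same positive factor and leaves the $t_i$ unchanged. So in the proofs we may, and do, assume that
$$P=1,\qquad \mu_i=1+t_i,\qquad \sum_ik_i=n+\sum_it_i^2 .$$

\begin{lemma}\label{master}
For any numbers $u_1,\dots,u_n\geq0$,
\begin{equation}\label{mast}
\sum_{i\neq j}(\mu_iu_j+\mu_ju_i)\Big(\sigma_{ij}-\frac{k_i+k_j}2\Big)\geq0 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} By \eqref{sec}, and because the diagonal terms vanish, the left hand side equals
$$2\sum_{i,j}\mu_iu_j|A_{ij}|^2-2\Big\langle\sum_i\mu_iA_{ii},\sum_ju_jA_{jj}\Big\rangle .$$
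The second term is zero by \eqref{grad}. $\Box$

\vskip 0.1in
The inequality we want, $\chi\geq P$, is an equality on the sphere. So the weights in \eqref{mast} must be chosen to agree with $1$ up to second order in the $t_i$. They must also stay nonnegative when some $t_i$ is large. The following lemma makes such a choice.

\begin{lemma}\label{core}
Let $n\geq4$, and suppose that $m\leq\sigma_{ij}\leq4m$ for some $m\geq0$ and all $i\neq j$. Then $\chi\geq P$.
\end{lemma}

\noindent{\bf Proof.} Suppose that $\chi<1$. Since $\chi$ is the average of the $\sigma_{ij}$, we have
\begin{equation}\label{up}
0\leq\chi<1,\qquad\sigma_{ij}\leq4m\leq4\chi<4 .
\end{equation}
Averaging $(4m-\sigma_{ij})(\sigma_{ij}-m)\geq0$ shows that the average of $\sigma_{ij}^2$ is at most $5m\chi-4m^2\leq\frac{25}{16}\chi^2$. Thus
\begin{equation}\label{var}
\sum_{i\neq j}(\sigma_{ij}-\chi)^2\leq\frac9{16}\,n(n-1)\chi^2 .
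\end{equation}

Put
$$s_i=\min\{t_i,1\},\qquad r_i=t_i-s_i\geq0,\qquad u_i=\frac{1-s_i}2\in[0,1],$$
and let $q=\sum_is_i^2$ and $J=\{i:t_i>1\}$. Then $q\geq|J|$, and
\begin{equation}\label{tsq}
\sum_it_i^2=q+\sum_{i\in J}(2r_i+r_i^2).
\end{equation}
Since $\mu_i=1+s_i+r_i$, we have
$$\mu_iu_j+\mu_ju_i=1-s_is_j+r_iu_j+r_ju_i .$$
Insert this into \eqref{mast} and use $\sum_{i\neq j}\frac12(k_i+k_j)=n(n-1)+(n-1)\sum_i t_i^2$. The result is
\begin{equation}\label{split}
n(n-1)(\chi-1)\geq(n-1)\sum_it_i^2+E_1+E_2+E_3,
\end{equation}
where
$$E_1=\sum_{i\neq j}s_is_j\sigma_{ij},\qquad E_2=-\sum_{i\neq j}s_is_jk_i,\qquad E_3=\sum_{i\neq j}r_iu_j(k_i+k_j-2\sigma_{ij}).$$
We estimate these three terms in turn.

For the first, note that $\sum_{i\neq j}s_is_j\geq-q$ and
$$\sum_{i\neq j}s_i^2s_j^2=q^2-\sum_is_i^4\leq\frac{n-1}nq^2 .$$
By the Schwarz inequality, \eqref{var} and \eqref{up},
\begin{equation}\label{e1}
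E_1=\chi\sum_{i\neq j}s_is_j+\sum_{i\neq j}s_is_j(\sigma_{ij}-\chi)\geq-q-\frac34(n-1)q .
\end{equation}

For the second, write
$$E_2=-\Big(\sum_js_j\Big)\Big(\sum_is_ik_i\Big)+\sum_is_i^2k_i .$$
We have $\sum_j s_j\leq\sum_j t_j=0$. Also $s_ik_i\geq t_i$ for each $i$: the difference is $t_i^2(2+t_i)$ if $t_i\leq1$, and it is $(1+t_i)^2-t_i$ if $t_i>1$. Hence $\sum_i s_ik_i\geq0$, and so $E_2\geq\sum_i s_i^2k_i$.

Now $s_i^2k_i\geq t_i^2$ when $0\leq t_i\leq1$, and $s_i^2k_i\geq t_i^2+3$ when $i\in J$. Since $\sum_i t_i=0$, at most $n-1$ of the $t_i$ are positive, and
$$\sum_{t_i<0}t_i^2\leq\Big(\sum_{t_i>0}t_i\Big)^2\leq(n-1)\sum_{t_i>0}t_i^2 .$$
It follows that $\sum_{t_i>0}t_i^2\geq\frac1n\sum_it_i^2\geq q/n$. Therefore
\begin{equation}\label{e2}
E_2\geq\frac qn+3|J| .
\end{equation}

In the third term only indices $i\in J$ contribute. For these $k_i=(2+r_i)^2\geq4+4r_i$, so \eqref{up} gives $k_i+k_j-2\sigma_{ij}\geq-4(1-r_i)$. As $0\leq u_j\leq1$,
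\begin{equation}\label{e3}
E_3\geq-4(n-1)\sum_{i\in J}r_i\max\{1-r_i,0\}.
\end{equation}

Finally, for every $r\geq0$,
$$2r+r^2-4r\max\{1-r,0\}\geq-\frac15 ,$$
because the left side equals $5r^2-2r$ for $r\leq1$ and is positive for $r>1$. Substituting \eqref{tsq}, \eqref{e1}, \eqref{e2} and \eqref{e3} into \eqref{split}, we get
$$n(n-1)(\chi-1)\geq\frac{(n-1)(n-4)}{4n}\,q+\Big(3-\frac{n-1}5\Big)|J| .$$
Since $n\geq4$ and $q\geq|J|$, the right hand side is at least
$$\Big(\frac{n-1}{20}+2+\frac1n\Big)|J|\geq0 .$$
This contradicts $\chi<1$. $\Box$

\vskip 0.1in
Near an umbilical point no assumption on the curvature of $h$ is needed.

\begin{lemma}\label{near}
Suppose that $2t_l^2+\sum_it_i^2\leq3$ for every $l$. Then $\chi\geq H\geq P$.
\end{lemma}

\noindent{\bf Proof.} By \eqref{grad}, the $l$-th component of $T$ is $T_l=-\sum_it_iA_{iil}$. The Schwarz inequality gives
$$T_l^2\leq\Big(t_l^2+\frac13\sum_{i\neq l}t_i^2\Big)\Big(A_{lll}^2+3\sum_{i\neq l}A_{iil}^2\Big).$$
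The first factor is at most $1$ by hypothesis. By the symmetry of $A$, the sum over $l$ of the second factors is at most $|A|^2$. So $|T|^2\leq|A|^2$, and \eqref{scal} and \eqref{means} finish the proof. $\Box$

\vskip 0.1in
When $n=4$, Lemmas \ref{master} and \ref{near} together cover all of nonnegative curvature.

\begin{lemma}\label{four}
Let $n=4$, and suppose that $\sigma_{ij}\geq0$ for all $i\neq j$. Then $\chi\geq P$.
\end{lemma}

\noindent{\bf Proof.} Order the indices so that $t_1\geq t_2\geq t_3\geq t_4$, and put
$$a=t_1+t_2,\qquad b=t_1+t_3,\qquad c=t_1+t_4,\qquad\rho^2=b^2+c^2 .$$
Then $0\leq a<2$. Since $\sum_i t_i=0$, each $t_l$ has the form $\frac12(\pm a\pm b\pm c)$, and
$$\sum_it_i^2=a^2+\rho^2,\qquad\sum_it_i^3=3abc\geq-\frac32a\rho^2 .$$
Take $u_j=1$ in \eqref{mast}. Because $\sigma_{ij}\geq0$ and $\mu_i+\mu_j\leq2+a$, we obtain
\begin{align*}
12(2+a)\chi&\geq\sum_{i\neq j}(\mu_i+\mu_j)\frac{k_i+k_j}2=2\sum_i\mu_i^3+4\sum_i\mu_i^2\\
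&=24+10\sum_it_i^2+2\sum_it_i^3\ \geq\ 24+10a^2+(10-3a)\rho^2 .
\end{align*}
Suppose that $\chi<1$. Then
$$(10-3a)\rho^2<12a-10a^2 .$$
The left side is nonnegative, so $a<6/5$. Hence $10-3a>6$ and $6\rho^2\leq12a-10a^2$. For every $l$ we also have
$$t_l^2\leq\tfrac14\big(a+|b|+|c|\big)^2\leq\tfrac12a^2+\rho^2 .$$
Consequently
$$2t_l^2+\sum_it_i^2\leq2a^2+3\rho^2\leq6a-3a^2\leq3 .$$
Lemma \ref{near} now gives $\chi\geq1$, a contradiction. $\Box$

\begin{remark}\label{limit}
The relations \eqref{scal} and \eqref{grad} alone give no lower bound for $\chi$. For example, take $n=4$, $(\mu_i)=(7,2,4,\frac1{10})$ and
$$(A_{114},A_{224},A_{334},A_{444})=\lambda\,(-1,1,1,10),$$
with all components not determined by symmetry equal to zero. Then \eqref{grad} holds, while $|A|^2-|T|^2=-12\lambda^2$. This is an obstruction to our method, not a counterexample to Theorem \ref{thm1} without (a)--(c).
\end{remark}

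\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{s3}

Let $\Sigma S^n$ be the spinor bundle of the unit sphere, with its Levi-Civita connection $\nabla^0$. For $s\in\R$ define the metric connection
$$\nabla^s_X\psi=\nabla^0_X\psi+sX\cdot\psi ,$$
where the dot is Clifford multiplication. It is flat for $s=\pm\frac12$, the parallel sections being the Killing spinors. We quote the following result.

\begin{prop}\label{kernel}
Let $(M,h)$ be a closed connected Riemannian spin manifold of dimension $n\geq2$, and let $F:M\to S^n$ be a smooth map of nonzero degree. Let $D_s$ be the Dirac operator of $(M,h)$ twisted by $F^*(\Sigma S^n,\nabla^s)$. Then $D_s$ has nontrivial kernel for some $s\in[-\frac12,\frac12]$.
\end{prop}

For even $n$ one takes $s=0$ and applies the index theorem, as in \cite{Ll}. For odd $n$ this follows from the spectral flow computation of Li, Su and Wang (\cite{LSW}, Proposition 3.3). Both cases are proved in the present form in \cite{Ba}, \S5.1 and \S5.2.

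The rest of the argument has three steps.

\subsection{Step One}
We apply Llarull's estimate to the Gauss map. As in Listing's refinement (\cite{Li}), the scalar curvature is compared pointwise with the singular values of the map.

\begin{lemma}\label{dirac}
If an ovaloid satisfies $\chi\geq N$ everywhere, then $\chi\equiv N$.
\end{lemma}

\noindent{\bf Proof.} Being diffeomorphic to $S^n$, the manifold $M$ is spin, and $\nu$ has degree $\pm1$. Proposition \ref{kernel}, applied to $\nu:(M,h)\to S^n$, gives $s\in[-\frac12,\frac12]$ and a smooth twisted spinor $\psi\not\equiv0$ with $D_s\psi=0$.

Let $e_i$ be the $h$-orthonormal principal basis of \S\ref{s2}. The vectors $d\nu(e_i)=k_i\,dx(e_i)$ are mutually orthogonal, and $|dx(e_i)|^2=1/k_i$. Hence $d\nu(e_i)=\mu_i\tilde e_i$ for an orthonormal basis $\tilde e_i$ of the tangent space of $S^n$.

The curvature of $\nabla^s$ differs from that of $\nabla^0$ by $s^2(X\cdot Y-Y\cdot X)$, and it vanishes for $s=\frac12$. So it equals
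$$R^s(X,Y)=\big(s^2-\tfrac14\big)(X\cdot Y-Y\cdot X).$$
The Lichnerowicz formula (\cite{LM}, Theorem II.8.17) therefore reads
$$D_s^2=\nabla^*\nabla+\frac{n(n-1)}4\,\chi+\big(2s^2-\tfrac12\big)\sum_{i<j}\mu_i\mu_j\,(e_i\cdot e_j)\otimes(\tilde e_i\cdot\tilde e_j),$$
where $\nabla$ now denotes the connection on twisted spinors. Each $(e_i\cdot e_j)\otimes(\tilde e_i\cdot\tilde e_j)$ is unitary, and $|2s^2-\frac12|\leq\frac12$. Thus the last term has operator norm at most
$$\frac12\sum_{i<j}\mu_i\mu_j=\frac{n(n-1)}4N .$$
Integrating against $\psi$, we find
$$0\geq\int_M\Big(|\nabla\psi|^2+\frac{n(n-1)}4(\chi-N)|\psi|^2\Big)\,dv_h .$$
If $\chi\geq N$, both terms of the integrand vanish identically. Then $\psi$ is parallel, so $|\psi|$ is a nonzero constant, and $\chi\equiv N$. $\Box$

\subsection{Step Two}
We prove Theorem \ref{thm1}. Let $p$ be a point where $P$ attains its maximum. According as (a), (b) or (c) holds, Lemma \ref{core}, Lemma \ref{four} or Lemma \ref{near} gives $\chi(p)\geq P(p)$. Since $\chi$ is constant, \eqref{means} yields
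$$\chi\geq\max_MP\geq P\geq N\qquad\text{on } M .$$
By Lemma \ref{dirac}, $\chi\equiv N$, and hence $P\equiv N$. By \eqref{means} every point of $M$ is umbilical, so $M$ is a round sphere. $\Box$

\subsection{Step Three}
We prove Theorem \ref{thm2}. For both choices of $\Phi$ we have
\begin{equation}\label{phi}
N\leq\Phi\leq H,
\end{equation}
and $N=\Phi$ only at umbilical points. For $\Phi=H$ this is \eqref{means}. For $\Phi=\sqrt{H_2}$ the upper bound is Newton's inequality and the lower bound is the Schwarz inequality. Equality in the latter means that all the products $\mu_i\mu_j$, $i\neq j$, coincide, and for $n\geq3$ this forces $\mu_1=\dots=\mu_n$.

In case (i) we have $\chi\geq\Phi\geq N$. Lemma \ref{dirac} gives $\Phi\equiv N$, so $M$ is totally umbilical and is a round sphere.

In case (ii), Lemma \ref{crit} and \eqref{phi} show that at every critical point of $K$
$$\Phi\cdot\varphi(K)=\chi\geq H\geq\Phi .$$
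In particular $\varphi(\min K)\geq1$ and $\varphi(\max K)\geq1$. Since $\varphi$ is monotone, $\varphi(K)\geq1$ on all of $M$. Thus $\chi\geq\Phi$ everywhere, and case (i) applies. $\Box$

\end{document}
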